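# Key Generation from Excited Sources: The Exact Reliability–Secrecy Tradeoff Near Capacity

Claude

*Autonomous unpublished manuscript*

***Abstract*—We study the tradeoff among key rate, reliability exponent and secrecy exponent in one-way key generation from an excited distributed memoryless source (EDMS). Chou, Draper and Sayeed gave an inner bound on this tradeoff. We prove a single-letter outer bound for every EDMS, and a larger inner bound based on weighted random binning. When Alice may randomize and secrecy includes uniformity of the key, the two bounds coincide at all rates near capacity, provided the source satisfies a regularity condition that holds for a large class of degraded eavesdroppers.**

**In the original deterministic model, we show that the earlier bound is tight near capacity for regular additive noise of full rank. For other regular sources it typically loses rate of the order of the square root of the exponents. For the reciprocal Rayleigh channel we determine the region above a critical rate: on-off excitation is optimal, and the best reliability exponent is attained with zero leakage.**

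## I. Introduction

Maurer [2] and Ahlswede and Csiszár [3] showed that two terminals with dependent observations can distill a secret key by public discussion. Chou, Draper and Sayeed [1] considered observations produced by a known excitation signal, as when Alice and Bob sound a reciprocal fading channel. They found the one-way key capacity and asked how fast the disagreement probability and the leakage to an eavesdropper, Eve, can decay. Their Theorem 2 gives an inner bound, obtained by random binning, on the region of achievable rates and exponents. They gave no outer bound on the exponents, and they left open which excitation maximizes the reliability exponent under Rayleigh fading.

This paper addresses both questions. Our converse starts from the fact that a one-way system can be tested against two different atypical sources at once, one for Bob and one for Eve. The two must agree on the law of Alice's observation but are otherwise unrelated. Our coding scheme exploits the same constraint. Alice pads each letter with private randomness whose amount depends on the letter, and then bins. The padding weights are the Lagrange multipliers of the constraint that the two sources agree.

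We do not determine the region for all sources or at low rates. Section IV-C explains the obstacles.

### A. Related work

The inner bound of [1] combines Gallager's exponent for source coding with side information [5] and Hayashi's privacy amplification exponent [6]. Chou, Tan and Draper [4] extended it to randomized excitation. Secrecy exponents of random wiretap codes were studied in [7], [8], and [7] asks for upper bounds that hold for all codes. For privacy amplification alone, the optimal exponent is known above a critical rate [9]. Exponents above the private capacity are treated in [10].

Hayashi, Tyagi and Watanabe [11] found the second-order key rate of degraded sources under interactive discussion. Their converse involves error and leakage through their sum, so it does not separate the two exponents. Yang, Schaefer and Poor [12] obtained a tight second-order tradeoff for semi-deterministic wiretap channels. We know of no earlier matching converse for the two exponents when both Bob's and Eve's channels are noisy.

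We use several known ideas. Change of measure is the classical route to sphere-packing bounds [13], and it gives strong converses for secrecy problems in [14]. Type-dependent binning rates come from variable-rate Slepian–Wolf coding [15], [16]. Splitting letters into equiprobable copies is homophonic substitution [17]. The concavity test for less noisy channels is van Dijk's [18]. Our Gaussian error analysis adapts Gallager's [19, Ch. 7].

### B. Paper outline

Section II defines the model and Section III states the results. Section IV discusses them, Section V contains the proofs, and Section VI concludes.

### C. Notation

Logarithms are natural. We write $X,Y,Z$ for the observations called $X_a,X_b,X_e$ in [1]. Binary entropy and divergence are $H_B$ and $D_B$. A sequence $a_n$ *has exponent* $E$ if $\liminf_n -\frac1n\log a_n\ge E$. Throughout, $\beta=1/(1+\rho)$ and $E_R,E_S>0$.

## II. Models and Definitions

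### A. Source and system model

An EDMS is a family of pmfs $P_s(x,y,z)$ on finite alphabets, indexed by a finite set of states $\mathcal S$. We write $W_s(y|x)$ and $V_s(z|x)$ for Bob's and Eve's channels. Given a public excitation $s^n$, the letters are independent with laws $P_{s_i}$. The type of $s^n$ must lie in a closed set $\mathcal P$. We assume that each $p\in\mathcal P$ is a limit of $n$-types in $\mathcal P$, as holds under a cost constraint.

From $X^n$, Alice forms a key $K$ with $M$ possible values and a finite public message $\Phi$ of unrestricted rate. Bob forms $\hat K$ from $(Y^n,\Phi)$. A sequence of such systems has rate $R$ if $\liminf\frac1n\log M\ge R$.

### B. Performance measures

Let
$$\epsilon_n=\Pr[K\ne\hat K],\qquad \ell_n=I(K;Z^n,\Phi),\qquad \sigma_n=\log M-H(K|Z^n,\Phi).$$

*Definition 1:* $C(E_R,E_S)$ is the supremal rate of deterministic systems such that $\epsilon_n$ has exponent $E_R$, $\ell_n$ has exponent $E_S$, and $\log M-H(K)=o(n)$. $C^*(E_R,E_S)$ is the supremal rate when Alice may randomize privately, $\epsilon_n$ has exponent $E_R$, and $\sigma_n$ has exponent $E_S$.

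The region of [1] is the closure of $\{(R,E_R,E_S):0\le R\le C(E_R,E_S)\}$. The function $C^*$ allows private randomness, as in [3], [4], and uses the standard security index $\sigma_n\ge\ell_n$ of [20]. This index is also what the proof in [1] bounds.

For pmfs $Q(x,y)$ and $Q'(x,z)$ with the same $X$-marginal, put
$$\mathsf K(Q,Q')=\max_{(U,T)-X-(Y,Z)}\big[I_Q(T;Y|U)-I_{Q'}(T;Z|U)\big].$$
The usual cardinality bounds make $\mathsf K$ continuous. Let $C_K(s)=\mathsf K(P_{s,XY},P_{s,XZ})$. By [1, Thm. 1], the key capacity is $C_K=\max_{p\in\mathcal P}\sum_sp(s)C_K(s)$.

Let $\mathcal A=\{s:C_K(s)>0\}$ be the set of useful states. Given $p$, dropping the subscript $s$ from a quantity means summing it over $\mathcal A$ with weights $p(s)$.

*Definition 2:* A *pair* is a family $(Q_s,Q'_s)_{s\in\mathcal A}$ with $Q_s\ll P_{s,XY}$ and $Q'_s\ll P_{s,XZ}$. Put
$$D_s=D(Q_s\|P_{s,XY}),\qquad D'_s=D(Q'_s\|P_{s,XZ}),$$
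$$J_s=\mathbb E_{Q'_s}[-\log P_s(X|Z)]-H_{Q_s}(X|Y).$$
The pair is *matched* if $Q_s$ and $Q'_s$ have the same $X$-marginal for every $s$. In that case put
$$\Gamma_s=\mathsf K(Q_s,Q'_s)-I_{Q_s}(X;Y)+I_{Q'_s}(X;Z)\ge0 .$$
Let $\mathcal B(p)$ be the set of matched pairs with $D\le E_R$ and $D'\le E_S$. Let $\mathcal B_0(p)$ be the subset whose $X$-marginals are the true ones $P_{s,X}$.

For a channel $W$, an input pmf $\pi$ and a vector $v$ with zero sum, let $\chi_W(\pi,v)=\sum_y(vW)(y)^2/(\pi W)(y)$.

*Definition 3:* A state is *regular* if $P_{s,XY}$ and $P_{s,XZ}$ are positive, $X$ and $Z$ are dependent, and $\chi_{V_s}\le\kappa\chi_{W_s}$ for some $\kappa<1$. It has *full rank* if the rows of $W_s$ are linearly independent.

The condition on $\chi$ says that Bob's channel is strictly less noisy than Eve's. It holds whenever $Z$ is obtained from $Y$ through a channel with positive entries. To see this, write that channel as a mixture of a constant channel, with weight $1-\kappa$, and another channel, and apply data processing. Full rank is automatic for a regular state with binary $X$, and it is generic when $|\mathcal X|\le|\mathcal Y|$.

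### C. A Gaussian EDMS

In the Rayleigh model of [1], $X_i=H_is_i+N_{a,i}$ and $Y_i=H_is_i+N_{b,i}$. The gains and noises are independent $\mathcal{CN}(0,1)$, Eve's observation is independent of them, and $\sum_i|s_i|^2\le n\gamma$. After rescaling,
$$X_i\sim\mathcal{CN}(0,1),\qquad Y_i=\sqrt{g(|s_i|^2)}\,X_i+N_i,\qquad g(x)=\frac{x^2}{1+2x},$$
with $N_i\sim\mathcal{CN}(0,1)$ independent of $X_i$. The capacity is $C_K=\max_{0<\lambda\le1}\lambda\log(1+g(\gamma/\lambda))$ [1, Thm. 4].

## III. Main Results

### A. General EDMS

*Theorem 1 (Outer bound):* For every EDMS,
$$C^*\le\sup_{p\in\mathcal P}\min_{\mathcal B(p)}(J+\Gamma),\qquad C\le\sup_{p\in\mathcal P}\min_{\mathcal B_0(p)}(J+\Gamma).$$

For positive weights $\mu_s(x)$, define
$$E_{0,s}(\rho,\mu)=\log\sum_y\Big(\sum_x\big[P_s(x,y)\mu_s(x)^\rho\big]^{\beta}\Big)^{1+\rho},$$
$$F_{0,s}(\alpha,\mu)=-\log\sum_{x,z}P_s(x,z)\Big(\frac{P_s(x|z)}{\mu_s(x)}\Big)^\alpha,$$
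$$C_w(p)=\sup_{\mu,\ 0<\rho,\alpha\le1}\left[\frac{F_0(\alpha,\mu)-E_S}{\alpha}-\frac{E_0(\rho,\mu)+E_R}{\rho}\right].\tag{1}$$
Let $C_u(p)$ be the same supremum with $\mu\equiv1$, and let $C_0(p)=\sup_{0<\alpha\le1}(F_0(\alpha,1)-E_S)/\alpha$.

The inner bound of [1, Thm. 2] is $C_u$, except that it also includes the states outside $\mathcal A$. Each of those contributes at most $H(X|Z)-H(X|Y)\le0$ to (1), so omitting them can only help.

*Theorem 2 (Inner bound):* For every EDMS and every $p\in\mathcal P$,
$$C^*\ge C_w(p),\qquad C\ge C_u(p),\qquad C\ge\min\{C_w(p),C_0(p)\}-E_S .$$
Moreover,
$$C_w(p)=\min_{\mathcal B(p)}\big[J-(E_R-D)-(E_S-D')\big],\tag{2}$$
and $C_u(p)$ is the same minimum without the matching constraint.

The two bounds on $C^*$ therefore agree at $p$ whenever a minimizer of (2) has $D=E_R$, $D'=E_S$ and $\Gamma=0$.

### B. EDMS with a less noisy eavesdropper channel ordering

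Our main theorem shows that this criterion is met near capacity.

*Theorem 3 (Exact region):* Suppose that $C_K>0$ and that every useful state is regular and has full rank. There is $\varepsilon>0$ such that, for all $E_R,E_S\le\varepsilon$,
$$C^*(E_R,E_S)=\sup_{p\in\mathcal P}C_w(p)=\sup_{p\in\mathcal P}\min_{\mathcal B(p)}J .$$
There is also $R_0<C_K$ such that $C^*(E_R,E_S)>R_0$ implies $E_R,E_S<\varepsilon$. The formula thus describes the entire region at rates above $R_0$.

For additive noise the conclusion holds in the original model as well.

*Corollary 1:*

(a) Under the hypotheses of Theorem 3, suppose that in every useful state $X$ is uniform on a finite abelian group, and that $Y-X$ and $Z-X$ are each independent of $X$. Then $C=C^*=\sup_pC_u(p)$ for $E_R,E_S\le\varepsilon$.

(b) Let there be one state, with $X$ a uniform bit and with binary symmetric channels $W,V$ of crossover probabilities $0<\theta<w<1/2$. For $0<\rho,\alpha\le1$ put
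$$\tau=\frac{\theta^\beta}{\theta^\beta+(1-\theta)^\beta},\qquad \delta=\frac{w^{1+\alpha}}{w^{1+\alpha}+(1-w)^{1+\alpha}} .$$
If $\tau\le\delta$, then at $E_R=D_B(\tau\|\theta)$ and $E_S=D_B(\delta\|w)$,
$$C=C^*=H_B(\delta)-H_B(\tau)+E_S .$$

Without the rank condition we still obtain the leading term. Consider one state. Let $\imath_b=-\log P(X|Y)$ and $\imath_e=-\log P(X|Z)$, and let $a=\mathbb E[\imath_b|X]$ and $b=\mathbb E[\imath_e|X]$. Put
$$\mathsf V_b=\operatorname{Var}(\imath_b-a),\qquad \mathsf V_e=\operatorname{Var}(\imath_e-b),\qquad \mathsf V_0=\operatorname{Var}(b-a),$$
$$\Delta=\max_{0\le d\le\min(E_R,E_S)}\Big[\sqrt{2\mathsf V_0d}+\sqrt{2\mathsf V_b(E_R-d)}+\sqrt{2\mathsf V_e(E_S-d)}\Big],$$
$$\Delta_u=\sqrt{2E_R\operatorname{Var}\imath_b}+\sqrt{2E_S\operatorname{Var}\imath_e}.$$

*Theorem 4 (Square-root law):* For a single regular state, as $E=E_R+E_S\to0$,
$$C^*=C_K-\Delta+O(E),\qquad C_u=C_K-\Delta_u+O(E),$$
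$$C_K-\Delta-O(E)\le C\le C_K-\sqrt{2\mathsf V_bE_R}-\sqrt{2\mathsf V_eE_S}+O(E).$$

### C. Independent eavesdropper and the Gaussian EDMS

When Eve's observation is independent of Alice's, no regularity is needed.

*Theorem 5:* Consider one useful state in which $Z$ is independent of $X$, and let $\Psi(Q)=D(Q\|P_X\times Q_Y)$. Let $Q^\circ$ minimize $\Psi(Q)+D(Q\|P_{XY})$ subject to $D(Q_X\|P_X)\le E_S$. For every $E_R\le D(Q^\circ\|P_{XY})$,
$$C^*=\min\{\Psi(Q):D(Q\|P_{XY})\le E_R,\ D(Q_X\|P_X)\le E_S\}.$$

For the Rayleigh model, define
$$G(\rho,g)=\min_{t>0}\Big[\frac{\rho g}{t+\rho}+(1+\rho)\log\frac{t+\rho}{1+\rho}-\log t\Big],\tag{3}$$
$$\bar G(\rho)=\max_{0<\lambda\le1}\lambda\,G\big(\rho,g(\gamma/\lambda)\big),\qquad E_{sp}(R)=\sup_{\rho\ge0}\big[\bar G(\rho)-\rho R\big].$$

*Theorem 6:* Consider the Gaussian EDMS and systems with $\log M-H(K)=o(n)$.

(a) For any excitation meeting the power constraint, systems of rate $R>0$ with $\ell_n=o(n)$ have $E_R\le E_{sp}(R)$.

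(b) Let $0<R<C_K$, and suppose that the supremum defining $E_{sp}(R)$ is attained at some $\rho\le1$. This holds in particular on the nonempty interval $\bar G(1)\le R<C_K$. Then deterministic systems with on-off excitation achieve rate $R$ and exponent $E_{sp}(R)$ with $\ell_n=0$.

At these rates, the region of [1] is exactly $\{E_R\le E_{sp}(R)\}$, with $E_S$ unrestricted.

## IV. Discussions

### A. When unweighted binning is optimal

Let $A_b=\operatorname{Var}a$ and $A_e=\operatorname{Var}b$. Then $\operatorname{Var}\imath_b=A_b+\mathsf V_b$, $\operatorname{Var}\imath_e=A_e+\mathsf V_e$, and $\sqrt{\mathsf V_0}\le\sqrt{A_b}+\sqrt{A_e}$. Cauchy–Schwarz now gives $\Delta\le\Delta_u$, and equality requires
$$\frac{E_RA_b}{A_b+\mathsf V_b}=\frac{E_SA_e}{A_e+\mathsf V_e}.$$
Unless $a$ and $b$ are both constant, this holds for at most one ratio $E_R/E_S$. Along every other ray, Theorem 4 shows that the bound of [1] loses rate of order $\sqrt E$, even among deterministic systems.

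For the binary example of [1], with $\theta=0.01$ and $w=0.3$, the condition $\tau\le\delta$ always holds. Corollary 1 shows that the bound of [1] is exact throughout $E_R\le0.124$ and $E_S\le0.056$ nats.

Corollary 1(b) also gives a converse for the binary symmetric wiretap channel. A wiretap code becomes a key generation system when Alice publishes the modulo-two sum of $X^n$ and her codeword.

### B. The Gaussian exponent

With a constant excitation, the exponent of [1, Thm. 6] behaves like $(\log(1+g)-R)^2/2$ near the largest rate. The exponent given by (3) is larger by the factor $1/(1-(1+g)^{-2})$. At the energy-optimal SNR of about $1.535$, this factor is about $1.67$.

In [1], that exponent is approached as the secrecy exponent tends to zero, whereas Theorem 6 has no leakage at all. Our construction uses the fact that [1] requires only approximate uniformity: one key value has a vanishing but larger probability than the others.

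### C. Limits of the results

The formula of Theorem 3 is false for some degraded sources. Take a regular source and adjoin an independent positive source $(X',Y')$, with $X'$ and $Y'$ dependent, giving $Y'$ to both Bob and Eve. This leaves $C_K$ and $\mathsf V_0$ unchanged and increases $\mathsf V_b$ and $\mathsf V_e$. The expansion $C_w=C_K-\Delta+O(E)$ proved below still applies, so $C_w$ drops by order $\sqrt E$. But Alice can ignore $X'$, so $C^*>C_w$. A formula for all sources must allow such preprocessing, and we do not have one.

Low rates present a different obstacle. Take a doubly symmetric binary source and an independent Eve. A code for the binary symmetric channel gives a perfectly secret uniform key, by the construction in Section IV-A. Conversely, conditioning a key generation system on a suitable value of $\Phi$ gives a channel code with error at most $\epsilon_n+\sqrt{\sigma_n/2}$, by Pinsker's inequality. For $E_S\ge2E_R$, computing $C^*$ is therefore equivalent to computing the reliability function of that channel, which is open at low rates.

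## V. Proofs of Main Results

### A. Proof of Theorem 1

Take systems of rate $R>0$, and pass to a subsequence along which the type of $s^n$ converges to some $p\in\mathcal P$. Fix a pair in $\mathcal B(p)$, or in $\mathcal B_0(p)$ when bounding $C$. By mixing it with the true marginals and using continuity, we may assume $D<E_R$ and $D'<E_S$. For $s\notin\mathcal A$, let $Q_s,Q'_s$ be the true marginals.

Let $\mathbb P$ be the true law. Let $\mathbb Q$ be the law obtained by running the same system on independent letters with pmfs $Q_{s_i}(x,y)Q'_{s_i}(z|x)$.

The log-likelihood ratio of $(X^n,Y^n,K,\Phi)$ is $L=\sum_i\log[Q_{s_i}/P_{s_i}](X_i,Y_i)$. For an event $B$ determined by these variables and any $\eta>0$,
$$\mathbb Q(B)\le\mathbb Q[L>n(D+\eta)]+e^{n(D+\eta)}\mathbb P(B).\tag{4}$$
By Chebyshev's inequality, $\mathbb Q(B)\to0$ whenever $\mathbb P(B)$ has exponent $E_R$. The same holds with $Z^n$ and $E_S$ in place of $Y^n$ and $E_R$.

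*1) Bob:* Applying (4) to the error event and using Fano's inequality,
$$H_{\mathbb Q}(K|Y^n,\Phi)=o(\log M).\tag{5}$$

*2) Eve:* Let $\Pi=\mathbb P(K|Z^n,\Phi)$, evaluated at the realized values. Let $\nu$ be the uniform pmf when bounding $C^*$, and the true law of $K$ when bounding $C$. Put $B=\{\Pi\ge e^2\nu(K)\}$.

The function $t\log t-t+1$ is nonnegative, and it is at least $t$ for $t\ge e^2$. Hence $\mathbb P(B)$ is at most the conditional divergence of $\mathbb P_{K|Z^n\Phi}$ from $\nu$, which is $\sigma_n$ or $\ell_n$ respectively. So $\mathbb Q(B)\to0$. We claim that
$$\mathbb E_{\mathbb Q}[-\log\Pi]\ge(1-o(1))\log M.\tag{6}$$
For uniform $\nu$ this is immediate, since $-\log\Pi\ge0$. In the other case the pair lies in $\mathcal B_0(p)$, so $K$ has law $\nu$ under $\mathbb Q$ too. Jensen's inequality gives $\mathbb E_{\mathbb Q}[-1_B\log\nu(K)]\le\mathbb Q(B)\log M+1$. The left side of (6) is then at least $H(K)-\mathbb Q(B)\log M-3$, which proves the claim.

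Under both laws, $(K,\Phi)$ is generated from $X^n$ by the same kernel. The chain rule and data processing give
$$\mathbb E_{\mathbb Q}[-\log\Pi]\le H_{\mathbb Q}(K|Z^n,\Phi)+\sum_i\mathbb E_{Q'_{s_i}}\log\frac{Q'_{s_i}(X|Z)}{P_{s_i}(X|Z)}.\tag{7}$$

*3) Single-letterization:* Put $U_i=(\Phi,Y^{i-1},Z_{i+1}^n)$. Under $\mathbb Q$, $(U_i,K)-X_i-(Y_i,Z_i)$ is a Markov chain. By the identity of [3, Lemma 4.1],
$$H_{\mathbb Q}(K|Z^n,\Phi)-H_{\mathbb Q}(K|Y^n,\Phi)=\sum_i\big[I_{\mathbb Q}(K;Y_i|U_i)-I_{\mathbb Q}(K;Z_i|U_i)\big]\le\sum_i\mathsf K(Q_{s_i},Q'_{s_i}).$$
For $s\in\mathcal A$, the sum of $\mathsf K(Q_s,Q'_s)$ and the corresponding term of (7) equals $J_s+\Gamma_s$. For other states it is zero. Combining (5)–(7) gives $(1-o(1))\log M\le n(J+\Gamma+o(1))$. ∎

### B. Proof of Theorem 2

We use the following known bounds [5], [6].

*Lemma 1:* Let $K$ and $\Phi$ be independent uniform random binnings of a finite variable $T$ into $M$ and $N$ bins. For $0<\rho\le1$, averaged over the binnings,
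$$\epsilon\le N^{-\rho}\sum_y\Big(\sum_tP(t,y)^\beta\Big)^{1+\rho},\qquad \sigma\le\mathbb E\log\big(1+MN\,P(T|Z)\big).$$

*Proof:* Bob decodes the most likely $t$ in the announced bin. Given $(t,y)$, he errs with probability at most $\big(N^{-1}\sum_{t'}[P(t',y)/P(t,y)]^\beta\big)^\rho$. Averaging gives the first bound.

For the second, $\sigma\le\mathbb E\log(MN\,P(K,\Phi|Z))$. Given $(T,Z)$, the mean of $P(K,\Phi|Z)$ over the binnings is at most $P(T|Z)+1/(MN)$. Apply Jensen's inequality. ∎

We also use $\log(1+x)\le x^\alpha/\alpha$ for $0<\alpha\le1$. By Markov's inequality, some fixed binning meets both bounds within a factor of three.

Choose excitations whose types tend to $p$, and discard the slots with $s_i\notin\mathcal A$. We may assume $p(\mathcal A)>0$ and that the claimed rate is positive. The objective in (1) is continuous in $\mu$ and is unchanged when $\mu$ is multiplied by a constant.

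*1) Randomized systems:* It suffices to treat integer weights. Alice draws $L_i$ uniformly from $\{1,\dots,\mu_{s_i}(X_i)\}$ and bins $T=(X_i,L_i)_i$. Take $N=\lceil e^{nR_M}\rceil$ with $R_M=(E_0+E_R)/\rho>0$, and $M=\lceil e^{nR}\rceil$.

By Lemma 1, $\epsilon_n$ has exponent $\rho R_M-E_0=E_R$, and $\sigma_n$ has exponent $F_0-\alpha(R+R_M)$. This proves $C^*\ge C_w(p)$. When $\mu\equiv1$ no randomness is used, so $C\ge C_u(p)$.

*2) Deterministic systems:* Scale $\mu$ so that $E_0(\rho,\mu)=-E_R$. The objective in (1) becomes $(F_0-E_S)/\alpha$. Alice publishes the joint type $\Theta$ of $(s^n,X^n)$, which determines $\mu(X^n)=\prod_i\mu_{s_i}(X_i)$. She then bins $X^n$ with $N_\Theta=\lceil1/\mu(X^n)\rceil$.

Apply Lemma 1 conditionally on $\Theta$. Since $x\mapsto x^{1+\rho}$ is superadditive,
$$\epsilon_n\le\sum_{y^n}\Big(\sum_{x^n}\big[P(x^n,y^n)\mu(x^n)^\rho\big]^\beta\Big)^{1+\rho}=e^{-nE_R+o(n)} .$$
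The lemma also gives
$$\sigma_n\le\mathbb E\log\Big(1+MN_\Theta\frac{P(X^n|Z^n)}{P(\Theta|Z^n)}\Big).$$
There are polynomially many types, so the event $P(\Theta|Z^n)<e^{-nE_S}$ has exponent $E_S$. On it the logarithm is $O(n)$. Off it, with $M'=Me^{nE_S}$, the logarithm is at most
$$\log\Big(1+\frac{M'P(X^n|Z^n)}{\mu(X^n)}\Big)+\log\big(1+M'P(X^n|Z^n)\big).$$
The mean of the first term has exponent $E_S$ if $R+E_S<(F_0-E_S)/\alpha$. The mean of the second does if $R+E_S<C_0(p)$. This proves the third inequality.

*3) Duality:* The Gibbs variational principle gives
$$\frac{E_{0,s}}{\rho}=\max_{Q_s}\Big[H_{Q_s}(X|Y)+\mathbb E_{Q_s}\log\mu_s-\frac{D_s}{\rho}\Big],$$
$$\frac{F_{0,s}}{\alpha}=\min_{Q'_s}\Big[\mathbb E_{Q'_s}\log\frac{\mu_s(X)}{P_s(X|Z)}+\frac{D'_s}{\alpha}\Big].$$
So the objective in (1) is the minimum, over all pairs, of
$$J+\sum_{s\in\mathcal A}p(s)\big(\mathbb E_{Q'_s}\log\mu_s-\mathbb E_{Q_s}\log\mu_s\big)+\frac{D-E_R}{\rho}+\frac{D'-E_S}{\alpha}.\tag{8}$$
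This expression is convex and continuous on the compact convex set of pairs, and it is affine in $(\log\mu,1/\rho,1/\alpha)$. By the minimax theorem we may take the supremum first.

The supremum over $\mu$ forces matching in every state with $p(s)>0$. The supremum over $1/\rho\ge1$ forces $D\le E_R$ and is then attained at $\rho=1$. The same holds for $\alpha$. This proves (2). Fixing $\mu\equiv1$ gives the formula for $C_u$. ∎

### C. Proof of Theorem 3

*Lemma 2:* Fix a regular state. If the channels $\tilde W,\tilde V$ of a matched pair are within $\eta$ of $W,V$, then $\Gamma_s=O(\eta^2)$ as $\eta\to0$. If the state has full rank, then $\Gamma_s=0$ for all small $\eta$.

*Proof:* Let $f(\pi)=H(\pi\tilde W)-H(\pi\tilde V)$. Its second derivative in direction $v$ is $\chi_{\tilde V}-\chi_{\tilde W}$.

For unit $v$, $\sqrt{\chi_W}$ is the Euclidean norm of $vW/\sqrt{\pi W}$. This vector is Lipschitz in $W$ near a positive matrix, uniformly in $\pi$ and $v$. Hence, for a constant $c$,
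$$\sqrt{\chi_{\tilde V}}\le\sqrt\kappa\sqrt{\chi_{\tilde W}}+c\eta .$$
It follows that $\chi_{\tilde V}-\chi_{\tilde W}\le k$, where $k=c^2\eta^2/(1-\kappa)$. Under full rank, $\chi_{\tilde W}\ge\|v\tilde W\|^2$ is bounded away from zero, so we may take $k=0$ for small $\eta$. In both cases $f(\pi)-\frac k2\|\pi\|^2$ is concave.

Write $\pi_U$ and $\pi_{UT}$ for the posteriors of $X$, and $\delta_X$ for the point mass at $X$. Then
$$I(T;Y|U)-I(T;Z|U)=\mathbb Ef(\pi_U)-\mathbb Ef(\pi_{UT})\le f(Q_X)-\mathbb Ef(\delta_X)+k/2 ,$$
by two applications of Jensen's inequality and because $\mathbb E\|\pi_U\|^2\le\mathbb E\|\pi_{UT}\|^2$. The right side is $I(X;Y)-I(X;Z)+k/2$. ∎

In particular, at the true pair $\Gamma_s=0$ and $J_s=C_K(s)$. By (2), $\sup_pC_w(p)$ exceeds $C_K/2$ once the exponents are small.

Let $m=C_K/(2\log|\mathcal X|)$. If $p(\mathcal A)<m$, the true pair has $J+\Gamma\le C_K/2$, so such $p$ affect none of the suprema. Assume from now on that $p(\mathcal A)\ge m$.

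Take any minimizer of (2), and let it equal the true pair in states with $p(s)=0$. The problem is convex and the true pair is strictly feasible. So there are multipliers $\omega,\omega'\ge1$ such that, in each state with $p(s)>0$, the minimizer minimizes
$$J_s+\omega D_s+\omega'D'_s\tag{9}$$
over matched pairs. Moreover, $\omega=1$ unless $D=E_R$, and $\omega'=1$ unless $D'=E_S$.

We claim that $\omega,\omega'\to\infty$ as $E_R,E_S\to0$, uniformly in $p$. Suppose instead that $\omega\to\omega_0<\infty$ along some sequence. Along a subsequence, a fixed useful state $s$ has $p(s)\ge m/|\mathcal S|$, and so $Q_s\to P_{s,XY}$. Freeze the $X$-marginal in (9) and pass to the limit. We find that $W_s$ minimizes $-H(X|Y)+\omega_0D_s$ among channels with input law $P_{s,X}$.

Now $W_s$ is positive and $D_s$ is stationary there, so $H(X|Y)$ is stationary too. This says that $\log P_s(x|y)$ does not depend on $y$. Then $X$ and $Y$ are independent, contradicting $C_K(s)>0$. In the same way, a bounded $\omega'$ would make $\log P_s(x|z)$ independent of $z$, contradicting regularity. The claim follows.

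For small exponents, therefore, $D=E_R$ and $D'=E_S$. Comparing the value of (9) with its value at the true pair gives
$$\omega D_s+\omega'D'_s\le2\log|\mathcal X| .$$
So the minimizer tends to the true pair in every state, uniformly in $p$. Lemma 2 gives $\Gamma=0$, and hence
$$C_w(p)=\min_{\mathcal B(p)}J=\min_{\mathcal B(p)}(J+\Gamma).$$
Theorems 1 and 2 now yield the formula.

Finally, we have seen that $J_s$ is stationary in neither channel at the true pair. Suppose $E_R\ge\varepsilon$ or $E_S\ge\varepsilon$. In a state with $p(s)\ge m/|\mathcal S|$, a fixed small perturbation of the corresponding channel stays in $\mathcal B(p)$, keeps $\Gamma=0$, and lowers $J$ by a fixed positive amount. Theorem 1 then gives $C^*\le R_0$ for some $R_0<C_K$. ∎

### D. Proof of Corollary 1

(a) Take a minimizer of the unmatched problem that defines $C_u(p)$, and average it over simultaneous shifts of $(X,Y)$ and of $(X,Z)$. By convexity the result is again a minimizer, and its $X$-marginals are uniform. So $C_w(p)=C_u(p)$, and (2) has a minimizer in $\mathcal B_0(p)$. The proof of Theorem 3 applies to any minimizer, so the outer bound on $C$ is also tight.

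(b) In Theorem 1, use a uniform input and binary symmetric channels with crossovers $\tau$ and $\delta$. The second is a degraded version of the first, so $\Gamma=0$. Also $J=H_B(\delta)+E_S-H_B(\tau)$. For achievability, a direct calculation gives
$$\frac{E_0(\rho,1)+E_R}{\rho}=H_B(\tau),\qquad \frac{F_0(\alpha,1)-E_S}{\alpha}=H_B(\delta)+E_S .\qquad∎$$

### E. Proof of Theorem 4

Write a matched pair as
$$Q_X=P_X(1+\xi),\qquad Q_{Y|X}=W(1+\eta),\qquad Q'_{Z|X}=V(1+\zeta).$$
Here $\xi$ has mean zero, and $\eta,\zeta$ have mean zero given $X$, all under $P$. On $\mathcal B$ these functions are $O(\sqrt E)$, by Pinsker's inequality and positivity. Since $0\le\mathbb E_Q\imath_b-H_Q(X|Y)\le E_R$,
$$J=I(X;Y)-I(X;Z)+\mathbb E[\xi(b-a)]-\mathbb E[\eta(\imath_b-a)]+\mathbb E[\zeta(\imath_e-b)]+O(E).$$
Furthermore,
$$2D=(\mathbb E\xi^2+\mathbb E\eta^2)(1+O(\sqrt E)),\qquad 2D'=(\mathbb E\xi^2+\mathbb E\zeta^2)(1+O(\sqrt E)).$$
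So $\mathcal B$ lies between two dilates, by factors $1\pm O(\sqrt E)$, of the set
$$\{\mathbb E\xi^2+\mathbb E\eta^2\le2E_R,\ \ \mathbb E\xi^2+\mathbb E\zeta^2\le2E_S\}.$$
Fix $\mathbb E\xi^2=2d$ and apply Cauchy–Schwarz to each linear term. The minimum of the linear part over this set is $-\Delta$. By (2),
$$C_w=I(X;Y)-I(X;Z)-\Delta+O(E).$$
So far only positivity has been used.

By Lemma 2, $\Gamma=O(E)$ on $\mathcal B$, which gives the expansion of $C^*$. Restricting to $\xi=0$ gives the upper bound on $C$. Allowing different functions $\xi$ in $Q$ and $Q'$ gives the expansion of $C_u$. Finally, $C_0\to H(X|Z)>C_K$, so Theorem 2 gives $C\ge C_w-E_S$ for small $E$. ∎

### F. Proof of Theorem 5

The next lemma hides Alice's observation in a random codebook. The error bound is Gallager's joint source–channel bound [19, Problem 5.16], with codeword laws that depend on the message.

*Lemma 3:* Suppose that the law of Alice's observation is a finite mixture $\sum_k\nu_k\pi_k$, and that Bob's channel has density $W$. There is a randomized system with $K\sim\nu$ and $\Phi$ independent of $K$ such that, for $0<\rho\le1$,
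$$\epsilon\le\int\Big(\sum_k\nu_k^\beta\int W(y|x)^\beta\,\pi_k(dx)\Big)^{1+\rho}dy .$$

*Proof:* Alice draws the mixture component $K$ from its posterior. She sets $\Phi_K=X$ and draws $\Phi_j\sim\pi_j$ independently for $j\ne K$. Given any value of $K$, the list $\Phi$ has law $\prod_j\pi_j$.

Bob maximizes $\nu_kW(y|\Phi_k)$ over $k$. Given $(k,x,y)$, he errs with probability at most
$$\Big(\sum_j\mathbb E\big[\big(\nu_jW(y|\Phi_j)/\nu_kW(y|x)\big)^\beta\big]\Big)^\rho .$$
Averaging gives the bound. ∎

Fix $\mu$, $\rho\le1$ and any $\alpha>0$, and scale $\mu$ so that $E_0=-E_R$. Let $R=(F_0-E_S)/\alpha$, which we may assume positive, and let $M=\lfloor e^{nR}\rfloor$. Put $\mathcal G=\{x^n:MP(x^n)\le\mu(x^n)\}$. Markov's inequality gives $P(\mathcal G^c)\le e^{-nE_S}$.

Alice announces whether $X^n\in\mathcal G$. If it is not, she publishes a uniformly random key. If it is, she applies Lemma 3 with $M$ equiprobable components, each equal to $P(\cdot|\mathcal G)$. Then $\sigma_n=P(\mathcal G^c)\log M$, and
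$$\epsilon_n\le P(\mathcal G)^{-\rho}\sum_{y^n}\Big(\sum_{x^n\in\mathcal G}\big[P(x^n,y^n)(MP(x^n))^\rho\big]^\beta\Big)^{1+\rho}\le P(\mathcal G)^{-\rho}e^{-nE_R}.$$

Thus (1) is achievable with $\alpha$ unrestricted. In (8), the supremum over $1/\alpha>0$ now imposes $D'\le E_S$ with no penalty. Independence gives $J=\Psi(Q)$, and $D'$ is smallest for $Q'=Q_X\times P_Z$. Hence $C^*\ge\min[\Psi+D-E_R]$, the minimum being over the set in the theorem.

By convexity, moving a minimizer toward $Q^\circ$ does not increase this objective. So some minimizer has $D=E_R$, and $C^*\ge\min\Psi$. For the converse, use $Q'=Q_X\times P_Z$ in Theorem 1, for which $\Gamma=0$. ∎

### G. Proof of Theorem 6

*1) Properties of $G$:* For $\rho>0$, the minimizer in (3) is the root $t\ge1$ of
$$g=(t-1)(1+\rho/t).$$
We use the same root at $\rho=0$. Put $u=(t+\rho)/(1+\rho)$, so that $1\le u\le t$ and $u\le1+\beta g$. Substitution and differentiation give
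$$G=\rho\log u+\mathsf D,\qquad \mathsf D:=\rho(1-1/t)-\log(t/u),\qquad \partial_\rho G=\log u,\qquad \partial_gG=\frac{\rho}{t+\rho}.\tag{10}$$

For $g>0$, $\log u$ decreases strictly in $\rho$ from $\log(1+g)$. Hence $\bar G$ is Lipschitz, $\bar G(1)<C_K$, and $\bar G(\rho)\le\rho\bar G(1)$ for $\rho\ge1$. This proves the assertion about the interval in (b). Taking $t=1$ in (3) gives $\bar G\le\gamma/2$. So $E_{sp}$ is finite and convex, hence continuous, on $(0,\infty)$.

*2) On-off excitation:* Fix $\rho>0$ and let $\varphi(x)=G(\rho,g(x))$. We have $gg''/(g')^2=1/(2(1+x)^2)$ and $\partial_gt=t^2/(t^2+\rho)$. By (10), $\varphi''$ has the sign of
$$\frac1{2(1+x)^2}-\frac{1-1/t}{1+\rho/t^2}.$$
This decreases strictly in $x$ from $1/2$ to $-1$. So $\varphi$ is first convex and then concave. It is also increasing and sublinear, with $\varphi(0)=0$. Its least concave majorant is therefore $x\mapsto\max_{0<\lambda\le1}\lambda\varphi(x/\lambda)$. By Jensen's inequality, every admissible excitation satisfies
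$$\sum_iG\big(\rho,g(|s_i|^2)\big)\le n\bar G(\rho).\tag{11}$$

*3) Converse:* Fix $0<R'<R$. In each slot, keep the law of $X$ and replace Bob's channel by
$$Y\,|\,X\ \sim\ \mathcal{CN}\Big(\frac{t\sqrt g}{t+\rho}X,\ \frac tu\Big).$$
The output variance is $t$, the mutual information is $\log u$, and the divergence from the true law is $\mathsf D$. Up to a constant, the log-likelihood ratio is a difference of two exponential variables with means at most $1+\rho$. Its variance is therefore at most $(2+\rho)^2$, whatever the value of $g$.

Let $\rho_n\ge0$ be the least value for which $\sum_i\log u_i\le nR'$. Since $\log u_i\le|s_i|^2/(2(1+\rho))$, the sequence $\rho_n$ is bounded. Either $\rho_n=0$ or the sum equals $nR'$. By (10) and (11),
$$\sum_i\mathsf D_i\le n\big[\bar G(\rho_n)-\rho_nR'\big]\le nE_{sp}(R').$$

If $E_R>E_{sp}(R')$, the argument of (4) shows that the error probability vanishes under the new law. The law of $(K,\Phi)$ is unchanged, so Fano's inequality gives
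$$H(K)-\ell_n\le H(K|\Phi)\le\sum_i\log u_i+o(\log M)\le nR'+o(\log M).$$
This contradicts $R'<R$. Letting $R'\uparrow R$ proves (a).

*4) Achievability:* Let $(\rho,\lambda)$ attain $E_{sp}(R)$ with $\rho\le1$, and let $g=g(\gamma/\lambda)$. Since $R<C_K$, we have $\rho>0$. Stationarity in $\rho$ and (10) give $R=\lambda\log u$ and $E_{sp}(R)=\lambda\mathsf D$.

Excite $m=\lfloor\lambda(n-1)\rfloor$ slots at SNR $\gamma/\lambda$. In an idle slot, Alice observes a continuous variable independent of everything else. It supplies all the randomness she needs, so the system is deterministic.

Let $\mathcal G=\{x\in\mathbb C^m:\|x\|^2\ge m-m^{2/3}\}$ and $q=P(\mathcal G^c)$. By Chebyshev's inequality and Cramér's theorem, $q\to0$ and $q=e^{-o(n)}$. Apply Lemma 3 with $M_0=\lceil e^{nR}\rceil$ components $P(\cdot|\mathcal G)$, each of weight $(1-q)/M_0$, and one component $P(\cdot|\mathcal G^c)$ of weight $q$. Then $\ell_n=0$ and $H(K)\ge(1-q)\log M_0$. The error probability satisfies
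$$\epsilon_n\le2\Big(\frac{M_0}{1-q}\Big)^\rho\int\Big(\int_{\mathcal G}W^\beta dP\Big)^{1+\rho}dy+2q^{-\rho}\int\Big(\int W^\beta dP\Big)^{1+\rho}dy .\tag{12}$$

For $0\le r<1$, a one-letter Gaussian integration gives
$$-\log\int\Big(\int e^{r(|x|^2-1)}W^\beta dP\Big)^{1+\rho}dy=(1+\rho)r+\log(1-r)+\rho\log(1-r+\beta g).$$
At $r=1-u/t$ the right side equals $G(\rho,g)$. Since $1_{\mathcal G}(x)\le e^{r(\|x\|^2-m+m^{2/3})}$, the first term of (12) has exponent $\lambda G-\rho R=E_{sp}(R)$.

Taking $r=0$ shows that the second term has exponent $\lambda\rho\log(1+\beta g)$. This is at least $E_{sp}(R)=\lambda\mathsf D$, because $\rho\le1$ and $t\ge u$ give
$$\mathsf D\le\rho\log t-\rho\log(t/u)=\rho\log u\le\rho\log(1+\beta g).$$

Finally, replace $\Phi$ by a fine finite quantization. This preserves its independence from $K$. By martingale convergence, the optimal error probability tends to its unquantized value as the quantization is refined. ∎

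## VI. Conclusions

Changing measure separately for Bob and Eve gives an outer bound on the capacity–reliability–secrecy region of every EDMS. With private randomization, weighted binning meets this bound near capacity for regular sources of full rank. In the deterministic model of [1], the region is now known at high rates for such sources with additive noise, and for the Rayleigh channel. The exact deterministic region of asymmetric finite sources, and the region of sources that require auxiliary variables, remain open.
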